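\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\test}{C_{\rm c}^\infty}
\newcommand{\Wc}{W_{\rm c}^{1,p}}
\newcommand{\Wloc}{W_{\rm loc}^{1,p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
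\newtheorem{remark}[theorem]{Remark}

\title{\bf On criticality for the $(p,A)$-Laplacian\\ with a Morrey potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pinchover and Psaradakis that characterizes criticality for
\[
-\Div\big(|\nabla v|_A^{p-2}A(x)\nabla v\big)+V(x)|v|^{p-2}v=0\qquad\mbox{in }\Om
\]
by null sequences, ground states, uniqueness of positive supersolutions, global minimal solutions and Green functions. Beyond standard interior estimates, the proof uses one minimization problem and one form of Picone's inequality. It is the same for all $1<p<\infty$, and it removes the additional regularity of $A$ and $V$ that was required for $p<2$.

\medskip
\noindent{\footnotesize\textbf{2020 Mathematics Subject Classification}: Primary 35J92; Secondary 35B09, 35J08.}

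\smallskip
\noindent{\footnotesize\textbf{Keywords and phrases}: criticality, Green function, ground state, minimal growth, Morrey spaces, $p$-Laplacian, Picone's identity}
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $1<p<\infty$ and a domain $\Om\subset\R^n$, $n\ge2$. Criticality theory relates the functional
\begin{equation}\label{Q}
Q[u]=Q_{A,p,V}[u]:=\int_\Om\big(|\nabla u|_A^p+V|u|^p\big)\dx,\qquad |\xi|_A^2:=A(x)\xi\cdot\xi,
\end{equation}
to the positive solutions of the equation
\begin{equation}\label{eq}
Q'[v]=Q'_{A,p,V}[v]:=-\Div\big(|\nabla v|_A^{p-2}A\nabla v\big)+V|v|^{p-2}v=0 .
\end{equation}
The notion of minimal growth, which is central to the theory, goes back to Agmon \cite{Agm} in the linear case. For general $p$ and locally bounded $V$, the theory was built by Pinchover and Tintarev \cite{PT1,PT2} when $A$ is the identity, and by Pinchover and Regev \cite{PR} for variable $A$. Pinchover and Psaradakis \cite{PP} reached potentials in a local Morrey space. Their result was extended to Finsler-type operators in \cite{HPR}; see \cite{Fi} for graphs.

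The proofs in \cite{PP,HPR} pass through the principal Dirichlet eigenvalue and the maximum principle, the Allegretto--Piepenbrink theorem, a weak comparison principle obtained by sub/supersolution iteration, and the behaviour of solutions near an isolated singularity. For $p<2$ they also need locally bounded gradients, and hence smoother coefficients. This restriction is still present in the recent papers \cite{Hou1,Hou2}. Our aim is to prove the Main Theorem of \cite{PP} without any of these steps and without the restriction.

\medskip

We use the terminology of \cite{PP}. Suppose that $Q\ge0$ on $\test(\Om)$. The functional $Q$ is \emph{subcritical} if
\begin{equation}\label{hardy}
Q[u]\ge\int_\Om W|u|^p\dx\qquad\mbox{for all }u\in\test(\Om)
\end{equation}
with some nonzero $W\ge0$ in the Morrey class of \S\ref{ss:morrey}, and \emph{critical} otherwise. A \emph{null sequence} consists of nonnegative, compactly supported functions $u_k\in W^{1,p}(\Om)$ such that $Q[u_k]\to0$ and $\|u_k\|_{L^p(E)}=1$ for a fixed open set $E\Subset\Om$. A \emph{ground state} is a positive function in $\Wloc(\Om)$ that is the $L^p_\loc(\Om)$ limit of a null sequence.

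Let $K_0\subset\Om$ be compact. A positive solution $u$ of \eqref{eq} in $\Om\setminus K_0$ has \emph{minimal growth}, written $u\in\M_{\Om;K_0}$, if
\begin{equation}\label{mg}
u\le v\ \mbox{ on }\partial K\quad\Longrightarrow\quad u\le v\ \mbox{ in }\Om\setminus K
\end{equation}
whenever $K\subset\Om$ is a nonempty smooth compact set with $K_0\subset\inte K$, and $v\in C(\Om\setminus\inte K)$ is a positive supersolution in $\Om\setminus K$. Elements of $\M_{\Om;\emptyset}$ are \emph{global minimal solutions}. An element of $\M_{\Om;\{x_0\}}$ that does not extend to a solution in $\Om$ is a \emph{positive minimal Green function} with pole $x_0$.

\begin{maintheorem}
Let $1<p<\infty$, let $A\in L^\infty_\loc(\Om;\R^{n\times n})$ be symmetric and locally uniformly positive definite, and let $V\in M^q_\loc(p;\Om)$. If $Q\ge0$ on $\test(\Om)$, then the following are equivalent.
\begin{itemize}
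\item[$\A_1$:] $Q$ is critical in $\Om$.
\item[$\A_2$:] $Q$ has a null sequence.
\item[$\A_3$:] $Q$ has a ground state $\phi$ that is a positive solution of \eqref{eq} in $\Om$.
\item[$\A_4$:] Up to a constant factor, \eqref{eq} has exactly one positive supersolution $v$ in $\Om$.
\item[$\A_5$:] Equation \eqref{eq} has a global minimal solution $u$ in $\Om$.
\end{itemize}
In that case $\phi$, $v$ and $u$ are positive multiples of one another. For $p\le n$, a further equivalent assertion is
\begin{itemize}
\item[$\A_6$:] Equation \eqref{eq} has no positive minimal Green function in $\Om$.
\end{itemize}
\end{maintheorem}

\begin{remark}
For $p\ge2$ these are the hypotheses of \cite{PP}. For $p<2$ that paper assumes in addition that $A$ is locally H\"older continuous and $q>n$ (hypothesis (H1) there), and its Remark~1.1 suggests that this may be unnecessary. The theorem confirms the suggestion. Uniqueness in $\A_4$ holds among all positive supersolutions in $\Wloc(\Om)$, with no bound on their gradients.
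\end{remark}

\begin{remark}
In \cite{PP} null sequences are written as elements of $W_0^{1,p}(\Om)$. Under local hypotheses $Q$ need not be defined on all of that space, so we require compact supports, as in \cite{Hou1}. One may equally admit $L^p_\loc$ limits of compactly supported functions along which $Q$ converges, since a diagonal sequence leads back to our definition. This covers $W_0^{1,p}(\Om)$ whenever $Q$ extends continuously to it.
\end{remark}

The paper is arranged as follows. In \S\ref{s:prelim} we state the interior estimates that we quote. They are also the starting point of \cite{PP}, and no result proved in that paper is used. In \S\ref{s:min} we minimize
\[
\Big(Q[u]+\frac1i\int_\Om|u|^p\dx\Big)\Big/\int_E|u|^p\dx
\]
over functions vanishing outside the $i$th member of an exhaustion of $\Om$. The term with $1/i$ has two uses: it gives coercivity, and it forces the minimizer to lie below any supersolution that dominates it around $E$. In the limit we get, for each $E$, a supersolution of minimal growth, whether or not $Q$ is critical. With these functions the cycle $\A_1\Rightarrow\dots\Rightarrow\A_5\Rightarrow\A_1$ takes a few lines per step (\S\ref{s:crit}). In \S\ref{s:green} we obtain the Green function by shrinking $E$ to a point. A supplement, not needed for the Main Theorem, shows that $\A_6$ characterizes criticality for $p>n$ as well.

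Several ingredients are borrowed. Picone's identity for the $p$-Laplacian is from \cite{AH}, see also \cite{DS}, and its application to null sequences is from \cite{PT1}. Ground states are approximated by weighted eigenfunctions on an exhaustion in \cite{PR} and \cite[Lemma~4.22]{PP}, and a variational view of minimal growth appears in \cite{PT2}. Comparison by truncating a minimizer, the monotonicity argument for convergence of gradients, and the removal of sets of zero capacity are standard in nonlinear potential theory \cite{HKM}. The contribution here is the shorter route, together with Corollary~\ref{rigid}, which disposes of the gradient bounds.

\section{Preliminaries}\label{s:prelim}

From now on the hypotheses of the Main Theorem are in force. In particular, for each $\om\Subset\Om$ there is $\theta_\om>0$ such that $\theta_\om|\xi|\le|\xi|_A\le\theta_\om^{-1}|\xi|$ a.e.\ in $\om$. We write $\Wc(U)$ for the compactly supported functions in $W^{1,p}(U)$, $\chi_E$ for the indicator of $E$, and $s':=s/(s-1)$. We also set
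\[
a(\xi):=|\xi|_A^{p-2}A\xi,\qquad b(f,g):=a(\nabla f)\cdot\nabla g+V|f|^{p-2}fg,\qquad e(f):=b(f,f),
\]
so that $Q[u]=\int_\Om e(u)\dx$. A function $v\in\Wloc(U)$ is a \emph{solution} (\emph{supersolution}) in an open set $U\subset\Om$ if $\int_U b(v,\varphi)\dx=0$ (respectively $\ge0$) for all $0\le\varphi\in\test(U)$. Positive means positive almost everywhere.

\subsection{The Morrey class}\label{ss:morrey}

We say that $V\in M^q_\loc(p;\Om)$ if, for every domain $\om\Subset\Om$,
\[
\|V\|_{M^q(p;\om)}:=\sup_{\substack{y\in\om\\0<r<\diam\om}}\varphi_q(r)\int_{\om\cap B_r(y)}|V|\dx<\infty,
\]
where
\[
\varphi_q(r):=\begin{cases}
r^{-n/q'}\ \mbox{ with }q>n/p&\mbox{if }p<n,\\
\log^{q/n'}(\diam\om/r)\ \mbox{ with }q>n&\mbox{if }p=n,\\
1&\mbox{if }p>n.
\end{cases}
\]
This class contains $L^\infty_\loc(\Om)$. The next result is found in \cite[Theorem~1.94 and Corollary~1.95]{MZ} for $p\le n$. For $p>n$ it follows from the compact embedding of $W_0^{1,p}(\om)$ in $C(\overline\om)$.

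\begin{theorem}[Morrey--Adams]\label{MA}
For every $\om\Subset\Om$ and $\delta>0$ there is a constant $C$ such that
\[
\int_\om|V||u|^p\dx\le\delta\|\nabla u\|_{L^p(\om)}^p+C\|u\|_{L^p(\om)}^p\qquad\mbox{for all }u\in W_0^{1,p}(\om).
\]
\end{theorem}

Consequently, $Q$ is continuous on each $W_0^{1,p}(\om)$ and nonnegative on $\Wc(\Om)$. By mollification, test functions in the definition of a (super)solution may be taken in $\Wc(U)$.

\subsection{Interior estimates}

For the following facts see \cite[Theorems~3.13, 3.14 and 4.11]{MZ} if $p\le n$, and \cite[Theorem~7.4.1]{PS} if $p>n$. See also \cite{BM} for the Harnack inequality with Kato-class potentials.

\begin{theorem}\label{local}
Let $\om'\Subset\om\Subset\Om$ be domains and $\|\V\|_{M^q(p;\om)}\le M$. Consider the equation $Q'_{A,p,\V}[u]=0$ in $\om$.
\begin{itemize}
\item[(i)] Nonnegative solutions satisfy $\sup_{\om'}u\le C\inf_{\om'}u$, where $C=C(n,p,q,\om',\om,\theta_\om,M)$.
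\item[(ii)] Solutions with $0\le u\le1$ have a modulus of continuity in $\om'$ that depends only on the same data.
\item[(iii)] Every positive supersolution has a positive essential infimum in $\om'$.
\end{itemize}
\end{theorem}

\begin{remark}
For $p=n$ the logarithmic condition need not give a H\"older modulus, so we recall how (ii) follows from (i) in that case. For $\kappa>0$, the functions $u-\inf_{B_{2r}}u+\kappa$ and $\sup_{B_{2r}}u-u+\kappa$ solve equations of the same type, with potentials bounded in modulus by $\kappa^{1-n}|\V|$. Fix $q_1\in(n,q)$. After $B_{2r}$ is dilated to $B_2$, these potentials have $M^{q_1}(n;B_2)$-norm $O(|\log r|^{(q_1-q)/n'})$, which is at most $1$ for $r\le r(\kappa)$. Adding the two Harnack inequalities gives $\osc_{B_r}u\le\frac{C-1}{C+1}(\osc_{B_{2r}}u+2\kappa)$, with $C$ independent of $\kappa$. Iteration yields (ii).
\end{remark}

\section{A minimization problem and its limits}\label{s:min}

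\subsection{Preparatory lemmas}

By strict convexity,
\[
D(\xi,\zeta):=|\xi|_A^p-|\zeta|_A^p-p\,a(\zeta)\cdot(\xi-\zeta)
\]
is nonnegative and vanishes only for $\xi=\zeta$. Moreover, for every $\e>0$ there is $C_\e=C(n,p,\e)$ such that
\begin{equation}\label{convex}
|\xi-\zeta|_A^p\le\e|\zeta|_A^p+C_\e D(\xi,\zeta)\qquad\mbox{for all }\xi,\zeta\in\R^n.
\end{equation}
Indeed, after multiplying both vectors by $A^{1/2}$ and scaling, we may assume that $A$ is the identity and $|\xi-\zeta|=1$. The inequality is trivial if $\e|\zeta|^p>1$. The remaining pairs form a compact set on which $D$ is continuous and positive.

\begin{lemma}[Picone's inequality]\label{picone}
Let $v$ be a positive supersolution in an open set $U\subset\Om$. Let $c\ge0$, $0\le\psi\in\Wc(U)$ and $w:=cv+\psi$. Then
\begin{equation}\label{pic}
0\le\int_U D\Big(\nabla w,\frac wv\nabla v\Big)\dx\le\int_U\big(e(w)-e(cv)\big)\dx.
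\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\psi$ is bounded. Then $s:=w/v$ is bounded, by Theorem~\ref{local}(iii). Hence $\varphi:=(s^p-c^p)v$ is a nonnegative element of $\Wc(U)$, with
\[
\nabla\varphi=ps^{p-1}\nabla w-\big((p-1)s^p+c^p\big)\nabla v .
\]
Since $D(\nabla w,s\nabla v)=|\nabla w|_A^p+(p-1)s^p|\nabla v|_A^p-ps^{p-1}a(\nabla v)\cdot\nabla w$, we have
\[
e(w)-e(cv)=D(\nabla w,s\nabla v)+b(v,\varphi).
\]
The last term has a nonnegative integral, and \eqref{pic} follows. For general $\psi$, apply this to $\min\{\psi,k\}$ and let $k\to\infty$, using Fatou's lemma for the first integral in \eqref{pic} and dominated convergence for the second.
\end{proof}

\begin{corollary}\label{rigid}
Let $v$ be a positive supersolution in a domain $U\subset\Om$. If $0\le u_k\in\Wc(U)$, $Q[u_k]\to0$ and $u_k\to\phi$ in $L^p_\loc(U)$, then $\phi/v$ is constant.
\end{corollary}

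\begin{proof}
The functions $z_k:=\log(1+u_k/v)$ converge to $z:=\log(1+\phi/v)$ in $L^p_\loc(U)$, and
\[
v\nabla z_k=\frac{v}{u_k+v}\Big(\nabla u_k-\frac{u_k}{v}\nabla v\Big).
\]
Both $v/(u_k+v)$ and $u_k/(u_k+v)$ are at most $1$. Therefore \eqref{convex} and Lemma~\ref{picone} with $c=0$ give
\[
\int_\om v^p|\nabla z_k|_A^p\dx\le\e\int_\om|\nabla v|_A^p\dx+C_\e Q[u_k]\qquad\mbox{for every }\om\Subset U.
\]
Let $k\to\infty$ and then $\e\to0$. As $v$ is locally bounded away from zero, $\nabla z_k\to0$ in $L^p_\loc(U)$. Thus $\nabla z=0$ in the sense of distributions, and $z$ is constant.
\end{proof}

The next lemma is the Harnack convergence principle, in the simple form that we need.

\begin{lemma}\label{compact}
Let $U\subset\Om$ be a domain, $x_1\in U$, and $W_i\to W$ in $L^\infty_\loc(U)$. Suppose that $u_i(x_1)=1$ and that, on each $\om\Subset U$, the function $u_i$ is a positive solution of $Q'[u_i]=W_iu_i^{p-1}$ for all large $i$. Then a subsequence converges, locally uniformly and in $\Wloc(U)$, to a positive solution of $Q'[u]=Wu^{p-1}$.
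\end{lemma}

\begin{proof}
By Theorem~\ref{local}(i),(ii) and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $u>0$. The right-hand sides of
\begin{equation}\label{ui}
-\Div a(\nabla u_i)=(W_i-V)u_i^{p-1}
\end{equation}
then converge in $L^1_\loc(U)$. Let $0\le\eta\in\test(U)$. Testing \eqref{ui} with $\eta^pu_i$ shows that $Y_i:=\int\eta^p|\nabla u_i|_A^p\dx$ satisfies $Y_i\le C+CY_i^{1/p'}$. So $\{\nabla u_i\}$ is bounded in $L^p_\loc(U)$. Testing the difference of two equations \eqref{ui} with $\eta(u_i-u_j)$ now gives
\[
\int\eta\,\big(a(\nabla u_i)-a(\nabla u_j)\big)\cdot\nabla(u_i-u_j)\dx\le C\sup_{\supp\eta}|u_i-u_j|\longrightarrow0 .
\]
Since $p\,(a(\xi)-a(\zeta))\cdot(\xi-\zeta)=D(\xi,\zeta)+D(\zeta,\xi)\ge D(\xi,\zeta)$, inequality \eqref{convex} shows that $\{\nabla u_i\}$ is a Cauchy sequence in $L^p_\loc(U)$. We may therefore pass to the limit in \eqref{ui}.
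\end{proof}

\subsection{Existence, comparison and minimal growth}

Fix domains $\om_1\Subset\om_2\Subset\cdots$ with union $\Om$, and a point $x_1\in\om_1$. Set
\[
X_i:=\{u\in W^{1,p}(\Om):u=0\mbox{ a.e. outside }\om_i\},\qquad J_i[u]:=Q[u]+\frac1i\int_\Om|u|^p\dx .
\]
Thus $X_i$ is a closed subspace of $W_0^{1,p}(\om_{i+1})$. For a nonempty open set $E\Subset\Om$ and for $i$ such that $E\subset\om_i$, define
\[
\lambda_i(E):=\inf_{u\in X_i}\frac{J_i[u]}{\int_E|u|^p\dx},\qquad
\lambda(E):=\inf_{u\in\Wc(\Om)}\frac{Q[u]}{\int_E|u|^p\dx},
\]
the infima being over functions with nonzero denominator. Every $u\in\Wc(\Om)$ lies in $X_i$ for large $i$, so $\lambda_i(E)\downarrow\lambda(E)\ge0$. Since $Q[|u|]=Q[u]$,
\begin{equation}\label{null}
Q\mbox{ has a null sequence}\quad\Longleftrightarrow\quad\lambda(E)=0\mbox{ for some }E .
\end{equation}

\begin{lemma}\label{minimizer}
(a) The infimum $\lambda_i(E)$ is attained by a function $u=u_{i,E}$ that is positive and continuous in $\om_i$, with $u(x_1)=1$. It satisfies
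\begin{equation}\label{EL}
\int_\Om b(u,\varphi)\dx=\int_\Om\Big(\lambda_i(E)\chi_E-\frac1i\Big)u^{p-1}\varphi\dx\qquad\mbox{for all }\varphi\in X_i .
\end{equation}

(b) Let $K$ be compact, $E\subset K\subset\om_i$, and let $v\in C(\Om\setminus\inte K)$ be a positive supersolution in $\Om\setminus K$. If $u<v$ on $\partial K$, then $u\le v$ in $\om_i\setminus K$.
\end{lemma}

\begin{proof}
(a) Theorem~\ref{MA} and $Q\ge0$ give $\|u\|_{W^{1,p}}^p\le C(Q[u]+\|u\|_{L^p}^p)\le C_iJ_i[u]$ on $X_i$. So a minimizing sequence normalized in $L^p(E)$ has a subsequence that converges weakly in $X_i$ and strongly in $L^p(\Om)$. By Theorem~\ref{MA} it also converges in $L^p(|V|\dx)$. The gradient term is weakly lower semicontinuous, so the limit is a minimizer. Its absolute value $u$ is a minimizer too, and \eqref{EL} is the Euler--Lagrange equation. By Theorem~\ref{local}, $u$ is positive and continuous in $\om_i$, and we normalize it at $x_1$.

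(b) Let $\psi:=(u-v)^+$ in $\Om\setminus K$ and $\psi:=0$ on $K$. This function vanishes near $K$ and outside $\om_i$, so $\psi\in\Wc(\Om\setminus K)\cap X_i$. The competitor $u-\psi$ equals $v$ on $\{\psi>0\}$. It equals $u$ elsewhere, in particular on $E$. By minimality,
\[
0\ge J_i[u]-J_i[u-\psi]=\int_{\Om\setminus K}\big(e(v+\psi)-e(v)\big)\dx+\frac1i\int_{\{\psi>0\}}(u^p-v^p)\dx .
\]
The first integral is nonnegative, by Lemma~\ref{picone} with $c=1$. Hence $\psi=0$.
\end{proof}

\begin{proposition}\label{limits}
(a) For every nonempty open $E\Subset\Om$, a subsequence $\{u_i\}$ of $\{u_{i,E}\}$ converges locally uniformly in $\Om$ to a positive function $\phi_E\in\M_{\Om;\overline E}$ that solves
\begin{equation}\label{phiE}
Q'[\phi_E]=\lambda(E)\chi_E\,\phi_E^{p-1}\qquad\mbox{in }\Om .
\end{equation}
In particular, $\phi_E$ is a continuous supersolution in $\Om$. If $\lambda(E)=0$, then $Q[u_i]\to0$.

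(b) Let $x_0\in\Om\setminus\{x_1\}$ and $E_i:=B_{1/i}(x_0)$. A subsequence $\{u_i\}$ of $\{u_{i,E_i}\}$ converges in $\Om\setminus\{x_0\}$, locally uniformly and in $\Wloc$, to a function $G\in\M_{\Om;\{x_0\}}$.
\end{proposition}

\begin{proof}
The limits and their equations come from \eqref{EL} and Lemma~\ref{compact}. In (a) we take $U=\Om$ and $W_i=\lambda_i(E)\chi_E-1/i$. In (b) we take $U=\Om\setminus\{x_0\}$, which is connected since $n\ge2$, and $W_i=-1/i$. In (a) we also have
\[
0\le Q[u_i]\le\lambda_i(E)\int_Eu_i^p\dx\longrightarrow\lambda(E)\int_E\phi_E^p\dx .
\]

It remains to check \eqref{mg}. Denote either limit by $u$, and put $E_i:=E$ in case (a). Let $K$ and $v$ be as in \eqref{mg}, with $u\le v$ on $\partial K$, and let $\delta>0$. For large $i$ we have $E_i\subset K\subset\om_i$ and $u_i<(1+\delta)v$ on $\partial K$. Lemma~\ref{minimizer}(b) gives $u_i\le(1+\delta)v$ in $\om_i\setminus K$. Let $i\to\infty$ and then $\delta\to0$.
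\end{proof}

\section{Criticality}\label{s:crit}

We now prove the first part of the Main Theorem. The letter $B$ denotes an open ball with $B\Subset\Om$.

\begin{theorem}\label{five}
Assertions $\A_1$--$\A_5$ are equivalent. When they hold, all ground states, positive supersolutions and global minimal solutions in $\Om$ are positive multiples of one function.
\end{theorem}

\begin{proof}
$\A_1\Rightarrow\A_2$. Inequality \eqref{hardy} holds with $W=\lambda(B)\chi_B$. So $\lambda(B)=0$, and \eqref{null} applies.

\medskip\noindent
$\A_2\Rightarrow\A_3$. Choose $E$ with $\lambda(E)=0$. By Proposition~\ref{limits}(a), the functions $u_i/\|u_i\|_{L^p(E)}$ form a null sequence. It converges locally uniformly to a positive multiple of $\phi_E$, which is a solution by \eqref{phiE}.

\medskip\noindent
$\A_3\Rightarrow\A_4$. The ground state $\phi$ is a positive supersolution. By Corollary~\ref{rigid}, every positive supersolution is a multiple of it.

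\medskip\noindent
$\A_4\Rightarrow\A_5$. For every $B$, the unique supersolution $v$ is a multiple of $\phi_B$, so $v\in\M_{\Om;\overline B}$. Two balls with disjoint closures show that $v$ is a solution in all of $\Om$. Every set $K$ in \eqref{mg} contains some $\overline B$ in its interior, and therefore $v\in\M_{\Om;\emptyset}$.

\medskip\noindent
$\A_5\Rightarrow\A_1$. Let $u\in\M_{\Om;\emptyset}$, fix $B$, and consider the positive continuous function $f:=\phi_B/u$. Let $x\ne y$ be points of $\Om$. For small $r$, apply \eqref{mg} with $K=\overline{B_r(x)}$ and $v=\phi_B/\min_{\partial K}f$. This gives
\[
f(y)\ge\min_{\partial B_r(x)}f\longrightarrow f(x)\qquad\mbox{as }r\to0 .
\]
So $f$ is constant. Hence $\phi_B$ is a solution, and $\lambda(B)=0$ by \eqref{phiE}. Now suppose that \eqref{hardy} holds for a measurable $W\ge0$. By density and Fatou's lemma it holds on $\Wc(\Om)$. With $u_i$ as in Proposition~\ref{limits}(a),
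\[
\int_\Om W\phi_B^p\dx\le\liminf_{i\to\infty}\int_\Om Wu_i^p\dx\le\lim_{i\to\infty}Q[u_i]=0 .
\]
Thus $W=0$, and $Q$ is critical.

\medskip
Finally, every ground state is a multiple of $v$ by Corollary~\ref{rigid}, and every global minimal solution is a multiple of $v$ by $\A_4$.
\end{proof}

\begin{remark}
The step $\A_4\Rightarrow\A_5$ uses uniqueness only among the functions $\phi_B$. Under hypothesis (H1) of \cite{PP} these are of class $C^1$ \cite[Theorem~5.3]{Lb}. So the version of $\A_4$ restricted to locally Lipschitz supersolutions, which \cite{PP} uses for $p<2$, is covered as well.
\end{remark}

\section{The Green function}\label{s:green}

\subsection{Existence and nonexistence}

The next theorem completes the proof of the Main Theorem. It also shows that $\A_6$ may be read either for one pole or for all poles.

\begin{theorem}\label{green}
Let $x_0\in\Om$.

(a) If $Q$ is subcritical, then there is a positive minimal Green function with pole $x_0$.

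(b) If $Q$ is critical and $p\le n$, then every positive supersolution in $\Om\setminus\{x_0\}$ is a multiple of the ground state. In particular, there is no positive minimal Green function with pole $x_0$.
\end{theorem}

\begin{proof}
(a) Choose the reference point $x_1\ne x_0$, and take $u_i$ and $G\in\M_{\Om;\{x_0\}}$ from Proposition~\ref{limits}(b). Suppose that $G$ extends to a solution in $\Om$. We show that $Q$ is then critical, by gluing $G$ to $u_i$.

Choose $\eta\in\test(\Om)$ with $0\le\eta\le1$ and $\eta=1$ on an open ball $B\Subset\Om$ centred at $x_0$. Put
\[
\psi_i:=\eta G+(1-\eta)u_i\in\Wc(\Om),\qquad R_i:=e(\psi_i)-b(G,\eta G)-b\big(u_i,(1-\eta)u_i\big).
\]
The equation for $G$ gives $\int_\Om b(G,\eta G)\dx=0$. As soon as $E_i\subset B$, \eqref{EL} gives $\int_\Om b(u_i,(1-\eta)u_i)\dx\le0$. Hence $0\le Q[\psi_i]\le\int_\Om R_i\dx$.

Now $R_i$ vanishes outside the compact set $S:=\supp\eta\setminus B\subset\Om\setminus\{x_0\}$. On $S$, both $u_i$ and $\psi_i$ tend to $G$ uniformly, and their gradients tend to $\nabla G$ in $L^p$. Therefore
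\[
R_i\longrightarrow e(G)-b(G,\eta G)-b\big(G,(1-\eta)G\big)=0\qquad\mbox{in }L^1(S).
\]
Thus $Q[\psi_i]\to0$, while $\psi_i=G$ on $B$. So $\lambda(B)=0$, and $Q$ is critical by \eqref{null} and Theorem~\ref{five}.

(b) Let $\{u_k\}$ be a null sequence converging to the ground state $\phi$. For $p\le n$ a point has zero $p$-capacity, so $\test(\om\setminus\{x_0\})$ is dense in $W_0^{1,p}(\om)$ for every $\om\Subset\Om$ \cite[Theorem~2.43]{HKM}. Hence there are $\tilde u_k\in\test(\Om\setminus\{x_0\})$ with
\[
\|\tilde u_k-u_k\|_{L^p(\Om)}+\big|Q[\tilde u_k]-Q[u_k]\big|<1/k .
\]
Apply Corollary~\ref{rigid} to $\{|\tilde u_k|\}$ in the domain $U=\Om\setminus\{x_0\}$.
\end{proof}

\subsection{A supplement for $p>n$}

Whether a Green function forces subcriticality when $p>n$ was asked in \cite{PR}. This is shown in \cite[Theorem~5.10]{PP} under the assumption that the Green function has a positive limit at its pole; see \cite{FP} for results on such limits for the $p$-Laplacian. The classical device of applying Harnack's inequality to a solution minus its lower limit (cf.\ \cite{GS}) removes the assumption.

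\begin{proposition}
If $p>n$ and $Q$ is critical, then every $G\in\M_{\Om;\{x_0\}}$ is a multiple of the ground state $\phi$. Hence $\A_6$ is equivalent to $\A_1$ for all $1<p<\infty$.
\end{proposition}

\begin{proof}
Write $S_r:=\partial B_r(x_0)$ and fix $y\in\Om\setminus\{x_0\}$. Both $\phi$ and $G$ have minimal growth, so for small $r$
\begin{equation}\label{sandwich}
\min_{S_r}\frac G\phi\le\frac{G(y)}{\phi(y)}\le\max_{S_r}\frac G\phi .
\end{equation}
In particular, $\mu:=\liminf_{x\to x_0}G(x)$ is finite. Choose $r_k\to0$ with $\min_{S_{r_k}}G\to\mu$.

Let $\kappa>0$. Near $x_0$, the function $h:=G-\mu+\kappa$ is at least $\kappa/2$. It solves \eqref{eq} in a punctured ball with $V$ replaced by $V(G/h)^{p-1}$, and $G/h\le1+2\mu/\kappa$ there. When the annulus $\{r/2<|x-x_0|<2r\}$ is dilated to unit size, the $L^1$ norm of this potential becomes $O(r^{p-n})$, and so is at most $1$ for $r\le r(\kappa)$. Theorem~\ref{local}(i) then gives $\max_{S_r}h\le C\min_{S_r}h$, with $C$ independent of $\kappa$. Hence
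\[
\limsup_{k\to\infty}\max_{S_{r_k}}G\le\mu+C\kappa .
\]
As $\kappa$ is arbitrary, $\max_{S_{r_k}}G\to\mu$. Taking $r=r_k\to0$ in \eqref{sandwich} gives $G(y)/\phi(y)=\mu/\phi(x_0)$ for every $y$. The last assertion now follows from Theorem~\ref{green}.
\end{proof}

\end{document}
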